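\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{Finite-time collision of a smooth deformable solid swimming in a viscous incompressible fluid}
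\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a self-propelled deformable solid in an incompressible Navier--Stokes fluid with no-slip conditions. The known existence theorems for this system hold until the solid touches the wall. We prove that such a contact does occur. For every smooth bounded container, every smooth solid and every initial position at rest, there is a $C^\infty$ deformation which drives the solid into the wall in finite time. This deformation preserves volume, is arbitrarily slow, and is rigid outside an arbitrarily small ball. The solution is smooth before the contact, and both its $H^1$ norm and the dissipated energy are arbitrarily small. No symmetry and no external force are used. The result holds in dimensions 3 and 2. The solid reaches the wall by closing a few small suction cups.
\end{abstract}

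\tableofcontents

\section{Introduction}

A rigid ball sinking in a viscous incompressible fluid does not reach a flat bottom in finite time when the fluid sticks to both surfaces. This is known as the no-collision paradox. We ask whether it persists for a solid which can change its shape, and we show that it fails for every smooth solid in every smooth container.

\subsection{Presentation of the model}

Let $\cO\subset\R^3$ be a bounded $C^\infty$ domain, and let $\cS\subset\subset\cO$ be a $C^\infty$ domain with connected boundary. At time $0$ the solid fills $\cS$, with constant density $\rho_{\cS}>0$, mass $M$ and center of mass $h_0$. Its particles move according to
\[
X_{\cS}(y,t)=h(t)+\mathbf R(t)X^*(y,t),\qquad y\in\cS .
\]
The vector $h$ and the rotation $\mathbf R$ are unknown. The deformation $X^*$ is given, with $X^*(y,0)=y-h_0$, and it obeys the usual conditions of self-propulsion:
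\begin{description}
\item[H1] $X^*(\cdot,t)$ is a diffeomorphism from $\overline{\cS}$ onto its image;
\item[H2] the volume of $X^*(\cS,t)$ is constant;
\item[H3] $\int_{\cS}\p_tX^*\dd y=0$;
\item[H4] $\int_{\cS}X^*\wedge\p_tX^*\dd y=0$.
\end{description}
Put $\cS(t)=X_{\cS}(\cS,t)$ and $\cF(t)=\cO\setminus\overline{\cS(t)}$. Let $\omega$ be the angular velocity of $\mathbf R$, let $I(t)$ be the inertia tensor of the solid, and let $\sigma(u,p)=\nu(\nabla u+\nabla u^T)-p\,\mathrm{Id}$. With $\bn$ the normal pointing out of the fluid, the system reads
\begin{gather}
\p_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \dv u=0\qquad\text{in }\cF(t),\label{s1}\\
u=0\ \text{ on }\p\cO,\qquad u(X_{\cS}(y,t),t)=\p_tX_{\cS}(y,t)\ \text{ for }y\in\p\cS,\label{s2}\\
Mh''=-\int_{\p\cS(t)}\sigma(u,p)\bn\dd\Gamma,\qquad
(I\omega)'=-\int_{\p\cS(t)}(x-h)\wedge\sigma(u,p)\bn\dd\Gamma.\label{s3}
\end{gather}
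We always start from rest:
\begin{equation}\label{s4}
u(\cdot,0)=0,\qquad h(0)=h_0,\qquad \mathbf R(0)=\mathrm{Id},\qquad h'(0)=\omega(0)=0 .
\end{equation}

\subsection{Main result and contributions}

San Mart\'in, Scheid, Takahashi and Tucsnak \cite{SMSTT} constructed strong solutions of this system in dimension 2, and Ne\v casov\'a, Takahashi and Tucsnak \cite{NTT} constructed weak solutions in dimension 3. Both results hold up to a possible contact. Court \cite{Court} studied strong solutions in dimension 3 when the initial velocities are small and $\p_tX^*$ is small in
\begin{equation}\label{courtnorm}
L^2(0,\infty;H^3(\cS))\cap H^1(0,\infty;H^1(\cS)).
\end{equation}
His Theorem 3 is an alternative: either the solution is global, or the solid reaches $\p\cO$ in finite time. These works do not decide whether contact can take place.

We call a point $x_0\in\p\cO$ \emph{accessible} if there are a point $y_0\in\p\cS$ and a continuous path $(g^\theta)_{0\le\theta\le1}$ of rigid displacements such that $g^0=\mathrm{Id}$, $g^\theta\overline{\cS}\subset\cO$ for $\theta<1$, and $g^1y_0=x_0$. Such points always exist: translate $\cS$ along a shortest segment joining it to the wall.

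\begin{theorem}\label{main}
Let $x_0$ be accessible, let $y_0$ be as above, and let $r_0>0$. For every small enough $\eps>0$ there is a deformation $X^*\in C^\infty(\overline{\cS}\times[0,\infty))$ satisfying {\bf H1}--{\bf H4} with the following properties, where $T=2/\eps$ and the constants do not depend on $\eps$.
\begin{enumerate}
\item[(i)] We have $\det\nabla X^*=1$, and $X^*(\cdot,t)$ is a rigid displacement on $\cS\setminus B(y_0,r_0)$. The velocity $\p_tX^*$ vanishes for $t$ near $0$ and for $t\ge T$, and
\[
\|\p_t^jX^*(\cdot,t)\|_{C^l(\overline{\cS})}\le C_{j,l}\,\eps^j\qquad\text{for all }j,l\ge0,\ t\ge0 .
\]
\item[(ii)] The strong solution of \eqref{s1}--\eqref{s4} exists on $[0,T)$, where it is smooth and free of contact, and
\[
\sup_{0\le t<T}\big(\|u(\cdot,t)\|_{H^1(\cF(t))}+|h'(t)|+|\omega(t)|\big)\le C\eps .
\]
\item[(iii)] As $t\to T$, the position $(h,\mathbf R)$ has a limit and $\dist(\cS(t),\p\cO)\to0$. The contact set $\overline{\cS(T)}\cap\p\cO$ consists of at most six disjoint closed curves, contained in $B(x_0,r_0)$.
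\end{enumerate}
\end{theorem}

The same result holds in dimension 2 (Theorem \ref{main2}). By (i), the norm of $\p_tX^*$ in the space \eqref{courtnorm} is $O(\eps^{1/2})$. By (ii), the dissipated energy is $O(\eps)$. Hence:

\begin{corollary}
For every $\cO$ and $\cS$ as above, the second case of Court's alternative occurs, with zero initial velocities and with smooth deformation velocities which are arbitrarily small in the space \eqref{courtnorm}. The energy dissipated up to the collision can be made arbitrarily small.
\end{corollary}

\begin{remark}
The contact is not forced by a lack of room: at time $T$, a small translation along the inner normal at $x_0$ would free the solid. The theorem covers, for example, a small ball facing a flat part of the wall. On the other hand, the deformation is adapted to the geometry, and nothing is claimed for generic deformations. What is small is its velocity and the region where it acts. The strain accumulated in that region need not be small.
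\end{remark}

\paragraph{Earlier work on contacts.}
The absence of collision was proved for a rigid disk by Hesla \cite{Hesla} and Hillairet \cite{Hil}, and for a rigid ball by Hillairet and Takahashi \cite{HT09}. It persists for an elastic beam above a two-dimensional fluid, with damping \cite{GH} or without it \cite{Liu}. Collisions are known when the solid is only of class $C^{1,\alpha}$ \cite{GVH}, and when the fluid is allowed to slip \cite{GVHW,TW}; see the survey \cite{Osch}. The closest result with smooth surfaces and no slip is the grazing collision of \cite{HT10}, for a rigid ball driven by gravity in a specially shaped cavity, under symmetry assumptions. Collisions of swimmers have been examined in reduced Stokes models with spherical bodies \cite{BGP,PA}. To our knowledge, no collision result was available for \eqref{s1}--\eqref{s3}.

\paragraph{The mechanism.}
Consider a suction cup whose rim is at distance $\delta$ from the wall. Pushing aside the fluid which lies under the rim dissipates a power of order $|\delta'|^2\delta^{-3/2}$. Driving a flux $\Phi$ under the rim costs at least $\Phi^2\delta^{-5/2}$. Let the solid lower the rim and hollow the cup at the same time, so that the enclosed volume is unchanged. To avoid the contact the whole solid would have to recoil, and this requires filling the cup. Comparing the two costs shows that the speed of recoil is $O(\delta^{1/2}|\delta'|)$, which cannot compensate for the advance of the rim. The role of leakage in real suction cups is well known; see \cite{TP}.

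Three further points are needed for a proof.
\begin{itemize}
\item Without symmetry the solid may tilt and slide. We use enough cups to block all rigid motions except those which preserve the wall locally, and we cancel the remaining drift with Brouwer's theorem.
\item The solid must first get close to the wall. It does so by moving a small patch of its skin tangentially. This kind of propulsion is classical \cite{Galdi99,SMTT}, and generic controllability of Stokes swimmers is studied in \cite{LM}. We prove the version that we need.
\item The three-dimensional solution must remain strong while the domain degenerates. Following Kiselev and Ladyzhenskaya \cite{KL}, we differentiate the equations in time. This creates terms with the non-integrable factor $|\delta'|/\delta$. We control them by a weighted estimate, which shows that little of the dissipation takes place near the rims.
\end{itemize}

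\subsection{Plan}
Section \ref{secdef} rewrites the system in a frame attached to the solid. The deformation is constructed in Section \ref{secstroke}. Section \ref{secgap} contains stationary estimates near the contact, and Section \ref{secevol} the uniform estimate for the evolution. Theorem \ref{main} is proved in Section \ref{secproof}, and Section \ref{sec2d} treats dimension 2. The local theory and a genericity lemma are proved in Appendices A and B.

\section{Definitions, notation and basic properties}\label{secdef}

We denote by $\fg$ the six-dimensional Lie algebra of rigid velocity fields, with a fixed Euclidean norm, and by $e^\eta$ the flow of $\eta\in\fg$ at time 1. Smooth means $C^\infty$. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ when $X\lesssim Y\lesssim X$.

\subsection{Strokes and the change of unknowns}

Let $g_*$ be a rigid displacement, to be chosen later, and put $\Sigma=g_*\cS$. We use the slow time $\tau=\eps t$. A \emph{stroke} is a field $V=\curl A$, where $A(y,\tau)$ is smooth on $\R^3\times\R$, has support in a fixed compact set in $y$, and vanishes for $\tau$ less than some positive number. Let $Z_\tau$ be the flow of $V$, and put $\Sigma_\tau=Z_\tau\Sigma$.

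A stroke defines a deformation. Let $\widetilde Z(\cdot,\tau)$ be $Z_\tau\circ g_*$ minus its mean over $\cS$, and set
\begin{equation}\label{Xstar}
X^*(y,t)=\mathbf Q(\eps t)\,\widetilde Z(y,\eps t).
\end{equation}
Here the rotation $\mathbf Q(0)$ is fixed by $X^*(y,0)=y-h_0$, and $\mathbf Q^T\mathbf Q'=\vartheta\wedge\cdot$, where $\vartheta(\tau)$ is the unique solution of $\int_{\cS}\widetilde Z\wedge(\vartheta\wedge\widetilde Z+\p_\tau\widetilde Z)\dd y=0$. Then {\bf H1}--{\bf H4} hold and $\det\nabla X^*=1$.

Finding $(h,\mathbf R)$ amounts to finding a rigid displacement $g(\tau)$ with
\[
X_{\cS}(\cdot,t)=g(\tau)\circ Z_\tau\circ g_*,\qquad g(0)=g_*^{-1}.
\]
Let $R_g$ be the linear part of $g$, and put
\[
\zeta=g^{-1}g'\in\fg,\qquad \Omega=g^{-1}\cO,\qquad F=\Omega\setminus\overline{\Sigma_\tau}.
\]
From now on, primes are derivatives in $\tau$, and $u(y,\tau)$ and $p(y,\tau)$ stand for the rescaled unknowns $\eps^{-1}R_g^Tu(gy,t)$ and $\eps^{-1}p(gy,t)$. We extend $u$ by $\zeta+V$ in $\Sigma_\tau$, which gives a solenoidal field in $H^1_0(\Omega)$. We put $\rho=1$ in $F$ and $\rho=\rho_{\cS}$ in $\Sigma_\tau$, and in each of these two sets
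\[
\dot u=\p_\tau u+((u-\zeta)\cdot\nabla)u+(u\cdot\nabla)\zeta .
\]
Under {\bf H3}--{\bf H4}, equations \eqref{s3} are the balance of the total momentum and angular momentum of the solid. They say that $\eps\int_{\Sigma_\tau}\rho\dot u\cdot\eta=-\int_{\p\Sigma_\tau}\sigma(u,p)\bn\cdot\eta$ for all $\eta\in\fg$. The equations of motion are therefore equivalent to
\begin{equation}\label{weak}
\eps\int_\Omega\rho\,\dot u\cdot\varphi+\nu\int_\Omega\nabla u:\nabla\varphi=\int_Fp\dv\varphi
\quad\text{for all }\varphi\in H^1_0(\Omega)\text{ with }\varphi_{|\Sigma_\tau}\in\fg .
\end{equation}
We denote by $\cV$ the space of those $\varphi$ which are moreover solenoidal, and we call $\varphi_{|\Sigma_\tau}$ the \emph{rigid part} of $\varphi$. The symbol $\|\cdot\|$ is the norm of $L^2(\Omega)$. Since $\Omega$ is congruent to $\cO$, the Poincar\'e and Sobolev constants of $H^1_0(\Omega)$ do not depend on $g$.

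\subsection{Strong solutions before contact}

Our strokes will depend smoothly on a finite-dimensional parameter $a$, and vanish on a common interval $\tau\le\tau_0$ with $\tau_0>0$. A \emph{configuration} is a triple $\bc=(\tau,a,g)$. It is \emph{contact-free} if $\overline{\Sigma_\tau}\subset\Omega$; in that case $F$ is connected. Strong solutions are those with $u\in L^2(H^2(F))\cap H^1(L^2(F))$ and $\zeta\in H^1$, locally in time. The next statement is the local theory of \cite{Tak,SMSTT,Court} for smooth data, together with the dependence on $a$. A proof is given in Appendix A.

\begin{proposition}\label{local}
Fix $\eps>0$. For each $a$ there is a unique maximal contact-free strong solution starting from rest, defined on an interval $[0,\tau_{\max}(a))$. It is smooth up to the boundary of the fluid. The function $\tau_{\max}$ is lower semicontinuous, and $(g,\zeta)$ is continuous in $(\tau,a)$. If $\|\nabla u\|$ and $\dist(\Sigma_\tau,\p\Omega)^{-1}$ are bounded on $[0,\tau_{\max})$, then $\tau_{\max}=\infty$.
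\end{proposition}

\subsection{The system without inertia}

For a contact-free configuration, let $u^S$ minimize $\|\nabla u\|$ among the solenoidal $u\in H^1_0(\Omega)$ such that $u-V$ is rigid in $\Sigma_\tau$. Let $\zeta^S(\bc)\in\fg$ be the value of $u^S-V$ in $\Sigma_\tau$. It is a smooth function of $\bc$ (see Appendix A). The field $\nabla u^S$ is orthogonal to $\nabla\cV$. Hence, for every solenoidal $w\in H^1_0(\Omega)$ equal to $V$ in $\Sigma_\tau$,
\begin{equation}\label{mini}
\|\nabla u^S\|^2+\|\nabla(u^S-w)\|^2=\|\nabla w\|^2 .
\end{equation}
If $u$ solves \eqref{weak}, the choice $\varphi=u-u^S\in\cV$ gives
\begin{equation}\label{compare}
\|\nabla(u-u^S)\|\le C\eps\|\dot u\|_{L^{3/2}(\Omega)},
\end{equation}
with a constant which does not depend on the configuration.

For $\eta\in\fg$, let $(U_\eta,P_\eta)$ be the Stokes flow in $F$ equal to $\eta$ on $\p\Sigma_\tau$ and to $0$ on $\p\Omega$. Extended by $\eta$, the field $U_\eta$ belongs to $\cV$. Orthogonality and an integration by parts give the reciprocity formula
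\begin{equation}\label{recip}
\int_{\p\Sigma_\tau}\sigma(U_\eta,P_\eta)\bn\cdot(\zeta^S+V)\dd\Gamma=0\qquad\text{for all }\eta\in\fg .
\end{equation}
The form $(\eta,\tilde\eta)\mapsto\int_{\p\Sigma_\tau}\sigma(U_\eta,P_\eta)\bn\cdot\tilde\eta$ is positive definite. So \eqref{recip} determines $\zeta^S$ as a linear function of the trace of $V$.

\section{Construction of the stroke}\label{secstroke}

\subsection{The suction cups}

Take $x_0$ as the origin and the inner normal to $\cO$ as $\be_3$, and write $y=(y',y_3)$. Let $K$ be the space of those $\eta\in\fg$ which are tangent to $\p\cO$ in a neighborhood of $0$. It is a Lie subalgebra, and $\be_3\notin K$. Fix a complement $K'$ of $K$, let $\pi$ be the projection onto $K'$ along $K$, and put $m=\dim K'\in\{1,\dots,6\}$.

The solid $g^1\cS$ is tangent to the wall at $0$. We choose $r>0$ small, and then $g_*=g^\theta$ with $\theta<1$ close to 1. In the cylinder $\cC=\{|y'|<5r,\ |y_3|<5r\}$, and in a slightly larger one, we then have
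\[
\cO=\{y_3>b(y')\},\qquad \Sigma=\{y_3>b(y')+H_{\rm in}(y')\},
\]
with smooth functions satisfying $|b|<r/4$ and $0<H_{\rm in}<r/4$. We may also assume that all fields of $K$ are tangent to $\p\cO$ in these cylinders, and that $\overline{\cC}\subset B(0,r_0)\cap B(g_*y_0,r_0)$.

The linear forms $\eta\mapsto\eta(y',b(y'))\cdot(-\nabla b(y'),1)$, for $|y'|<r$, have common kernel $K$. So $m$ of them already have common kernel $K$. Take small discs $B_1,\dots,B_m$ around the corresponding points, with disjoint closures in $\{|y'|<r\}$, and put
\[
L_j(\eta)=\int_{B_j}\eta(y',b(y'))\cdot(-\nabla b(y'),1)\dd y' .
\]
If the discs are small enough, then
\begin{equation}\label{Lj}
L_j=0\ \text{ on }K,\qquad \sum_j|L_j(\eta)|\asymp|\pi\eta| .
\end{equation}

Let $d(y')$ be the distance from $y'$ to the union of the circles $\p B_j$. We choose a small $d_0>0$ and a smooth function $H_0$, with $0\le H_0<r/2$, such that:
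\begin{itemize}
\item the set $\{d\le d_0\}$ consists of $m$ disjoint annuli contained in $\{|y'|<r\}$;
\item $H_0=d^2$ on these annuli, and $H_0>0$ away from the circles;
\item $H_0-H_{\rm in}$ has mean zero and compact support in $\{|y'|<4r\}$.
\end{itemize}
To obtain $H_0$, modify $H_{\rm in}$ in a thin neighborhood of the circles and correct the mean by a small bump. Let $q$ be a smooth planar field supported in $\{|y'|<r\}$ and equal to $\nabla(d^2)$ on the annuli. Thus
\begin{equation}\label{q}
q=0\quad\text{and}\quad\dv q=2\qquad\text{on the circles }\p B_j .
\end{equation}
For $0\le s\le1$ and $0\le\delta\le\delta_0$, with $\delta_0$ small, put
\[
H^{s,\delta}=(1-s)H_{\rm in}+s(H_0+\delta\dv q).
\]
Let $\Sigma^{s,\delta}$ be the domain equal to $\{y_3>b+H^{s,\delta}\}$ in $\cC$ and to $\Sigma$ outside $\cC$. We have $H^{1,\delta}\asymp\delta+d^2$. So $\Sigma^{s,\delta}\subset\subset\cO$ if $\delta>0$, while $\Sigma^{1,0}$ touches the wall exactly along the $m$ curves above the circles. By \eqref{q}, the volume $\int_{B_j}H^{1,\delta}$ of each cup does not depend on $\delta$.

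These changes of shape are produced by strokes. Fix $\beta\in C_c^\infty(-4r,4r)$ equal to 1 on $[-2r,2r]$. For a smooth planar field $J$ supported in $\{|y'|<4r\}$, put $A[J]=\beta(y_3)(-J_2,J_1,0)$. Then $\curl A[J]=(\dv J)\be_3$ for $|y_3|\le2r$. In particular, with $A_*=A[q]$, the field $\delta'(\tau)\curl A_*$ transports the domains $\Sigma^{1,\delta(\tau)}$.

Fix a disc $B_0\subset\subset\{2r<|y'|<4r\}$, and call \emph{patch} the graph of $b+H^{s,\delta}$ over $B_0$. A contact-free pair $(\Sigma^{s,\delta},g)$ is \emph{steerable} if $\zeta^S$ takes all values in $\fg$ when the trace of $V$ runs over the smooth tangent fields compactly supported in the patch.

\begin{lemma}\label{generic}
After adding to $H_0$ a suitable arbitrarily small smooth function, with mean zero and support in $\overline{B_0}$, every contact-free pair $(\Sigma^{s,\delta},g)$ with $s>0$ and $\delta>0$ is steerable.
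\end{lemma}

The proof is in Appendix B. From now on $H_0$ is fixed with this property.

\subsection{Positions close to contact}\label{secP}

A displacement close to the identity is written uniquely as $g=e^ke^n$, with small $k\in K$ and $n\in K'$. For a small $c_0>0$, and after reducing $\delta_0$, we consider the solid $\Sigma^{1,\delta}$ in the positions
\[
\cP=\{(\delta,k,n):\ 0<\delta\le\delta_0,\ |k|\le c_0,\ |n|\le c_0\delta\}.
\]
The displacement $e^{-k}$ preserves the wall near $\overline{\cC}$. Hence $\Omega\cap\cC=\{y_3>b_n(y')\}$, where $b_n$ is smooth in $(y',n)$, does not depend on $k$, and equals $b$ for $n=0$. For $c_0$ small, the width of the gap satisfies
\begin{equation}\label{gap}
H:=b+H^{1,\delta}-b_n\asymp\delta+d^2 .
\end{equation}
Outside $\cC_1=\{|y'|<2r,\ |y_3|<2r\}$, the distance from the solid to $\p\Omega$ is bounded below. Thus all positions in $\cP$ are contact-free, and $\dist(\Sigma^{1,\delta},\p\Omega)\asymp\delta$. We also take $c_0$ so small that $e^k\cC_1\subset\cC$ for $|k|\le c_0$.

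Along a motion, $\zeta=e^{-n}\kappa e^{n}+e^{-n}(e^n)'$, where $\kappa=e^{-k}(e^k)'$ belongs to $K$ because $K$ is a subalgebra. The linear map $(\kappa,n')\mapsto\zeta$ depends only on $n$, smoothly, and is the sum $\kappa+n'$ for $n=0$. Therefore
\begin{equation}\label{kin}
|k'|\lesssim|\zeta|,\qquad n'=\Pi(n)\zeta,\quad\text{with $\Pi$ smooth and }\Pi(0)=\pi .
\end{equation}

\subsection{The approach phase}

Let $0<\delta_1\le\delta_0$. This number is fixed in Section \ref{secproof}. Put $\mathbb B=\{a\in K':|a|\le c_0\delta_1/4\}$.

\begin{proposition}\label{approach}
There are strokes $V_a$ for $\tau\in[0,1]$, supported in $\cC$, vanishing near $\tau=1$ and smooth in $a$ near $\mathbb B$, with the following properties. The final shape is $\Sigma_1=\Sigma^{1,\delta_1}$. The solution of
\begin{equation}\label{odeS}
\bar g_a'=\bar g_a\,\zeta^S(\tau,a,\bar g_a),\qquad\bar g_a(0)=g_*^{-1},
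\end{equation}
is contact-free on $[0,1]$, and $\bar g_a(1)=e^a$.
\end{proposition}

\begin{proof}
The function $H^{1,\delta_1}-H_{\rm in}$ has mean zero, so it equals $\dv J$ for a smooth $J$ supported in $\{|y'|<4r\}$. For any function $s(\tau)$, the field $V^0=s'\curl A[J]$ transports the domains $\Sigma^{s(\tau),\delta_1}$. We define $s$ and $\bar g_a$ in four consecutive steps, each of which is stationary near its ends.
\begin{enumerate}
\item Raise $s$ from $0$ to a small $s_0>0$, and let $\bar g_a$ solve \eqref{odeS} for the stroke $V^0$.
\item Keep $s=s_0$. Bring $\bar g_a$ back to $g_*^{-1}$, then to the identity along a smooth approximation of the path $g^\theta g_*^{-1}$.
\item Raise $s$ to $1$, with $\bar g_a=\mathrm{Id}$.
\item Keep $s=1$, and follow the path $e^{\theta a}$, $0\le\theta\le1$.
\end{enumerate}
If $s_0$ is small, all these pairs are contact-free.

In steps 2 to 4 they are steerable. By a partition of unity, the map from tangent fields on the patch to $\zeta^S$ has a right inverse which is smooth in $(\tau,a)$. Apply it to $\bar g_a^{-1}\bar g_a'$ minus the value of $\zeta^S$ for $V^0$. This gives a tangent field $U(y',\tau,a)$, which vanishes near the ends of each step; we put $U=0$ in step 1. With $\phi=y_3-b-H^{s,\delta_1}$, set
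\[
V_a=V^0+\curl\big(\beta\,\phi\,|\nabla\phi|^{-2}\,U\wedge\nabla\phi\big).
\]
The added field equals $U$ on the boundary of the solid. So it does not change the shapes, and \eqref{odeS} holds.
\end{proof}

We fix $c_1>0$ such that the compact set
\[
\cN=\{(\tau,a,g):\ 0\le\tau\le1,\ a\in\mathbb B,\ \dist(g,\bar g_a(\tau))\le c_1\}
\]
consists of contact-free configurations.

\subsection{The closing phase}

Let $\delta(\tau)$ be smooth and nonincreasing on $[1,\infty)$. We take it equal to $\delta_1$ near $1$, to $\exp(-1/(2-\tau))$ for $\tau<2$ close to $2$, and to $0$ for $\tau\ge2$. We complete the stroke by
\begin{equation}\label{closing}
V_a=\delta'(\tau)\curl A_*\qquad\text{for }\tau\ge1 .
\end{equation}
It is smooth for all $\tau$, and $\Sigma_\tau=\Sigma^{1,\delta(\tau)}$ for $\tau\ge1$. With $\lambda=(2-\tau)^{-2}$, we have on $[1,2)$
\begin{equation}\label{flat}
|\delta^{(j)}|\le C_j\lambda^j\delta,\qquad \lambda^j\delta^\alpha\le C_{j,\alpha}\qquad(j\ge0,\ \alpha>0).
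\end{equation}

\section{Stationary estimates near the contact}\label{secgap}

In this section the position lies in $\cP$, and $V=\delta'\curl A_*$ for an arbitrary real number $\delta'$. We reduce $\delta_0$ when needed. \emph{All constants are uniform on $\cP$, and none depends on $\delta_1$.}

We measure the local thickness of the fluid by
\[
\ell=\delta+\min(d,d_0)^2\ \text{ in }F\cap\cC,\qquad \ell=\delta+d_0^2\ \text{ in }F\setminus\cC .
\]
In the solid we put $\ell=1$. By \eqref{gap},
\begin{equation}\label{int}
\int_\Omega\ell^{-\alpha}\le C_\alpha\Big(1+\int_0^{d_0}(\delta+x^2)^{1-\alpha}\dd x\Big)\le C_\alpha'\,\delta^{3/2-\alpha}\qquad(\alpha>3/2).
\end{equation}
For $\eta\in\fg$ we define a norm and a function on $\Omega$ by
\[
|\eta|_\delta=\delta^{-1/4}|\eta|+\delta^{-5/4}|\pi\eta|,\qquad
\langle\eta\rangle=\ell^{-1}|\eta|+\ell^{-2}|\pi\eta| .
\]
From \eqref{int} with $\alpha=7/4$ and $\alpha=15/4$, and from $\ell\ge\delta$, we get
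\begin{equation}\label{size}
\|(\ell/\delta)^{1/8}\langle\eta\rangle\|\lesssim|\eta|_\delta,\qquad \ell\langle\eta\rangle\le\delta^{1/4}|\eta|_\delta .
\end{equation}

\subsection{The cups hold the solid}

Let $\mathcal T=\{y\in F\cap\cC:d(y')<\sqrt\delta\}$ be the region under the rims. The first half of the following proof is in the spirit of Starovoitov \cite{Star}. The second half uses the fact that the rims are closed curves.

\begin{lemma}\label{throat}
If $\varphi\in\cV$ has rigid part $\eta$, then $|\eta|_\delta\lesssim\|\nabla\varphi\|_{L^2(\mathcal T)}$.
\end{lemma}

\begin{proof}
Put $N=\|\nabla\varphi\|_{L^2(\mathcal T)}$. The vertical segments of $\mathcal T$ have length $\asymp\delta$, and $\varphi$ vanishes at their lower ends. So the square of $\eta$ at the upper end is at most $C\delta\int|\p_3\varphi|^2\dd y_3$. A nonzero rigid field vanishes at most on a line. Hence the integral of its square over the top of $\mathcal T$ is at least $c\sqrt\delta\,|\eta|^2$. This gives
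\begin{equation}\label{t1}
|\eta|\lesssim\delta^{1/4}N .
\end{equation}

Let $r_j$ be the radius of $B_j$. For $r_j<\varrho<r_j+\sqrt\delta$, define $L_j^\varrho$ like $L_j$, using the concentric disc of radius $\varrho$. This form also vanishes on $K$, so $L_j^\varrho(\eta)=L_j(\eta)+O(\sqrt\delta\,|\pi\eta|)$.

Apply the divergence theorem to $\varphi-\eta$ in the part of $F\cap\cC$ above this disc. The flux through the top is zero. The flux through the bottom is $L_j^\varrho(\eta)+O(\delta|\eta|)$, because $b_n-b=O(\delta)$ in $C^1$. The lateral flux of $\eta$ is $O(\delta|\eta|)$. By the vertical Poincar\'e inequality, the mean over $\varrho$ of the lateral flux of $\varphi$ is bounded by
\[
\delta^{-1/2}\|\varphi\|_{L^1(\mathcal T)}\lesssim\delta^{-1/2}|\mathcal T|^{1/2}\,\delta N\lesssim\delta^{5/4}N .
\]
Summing over $j$ and using \eqref{Lj}, we obtain $|\pi\eta|\lesssim\delta^{5/4}N+\delta|\eta|+\sqrt\delta\,|\pi\eta|$. The last term is absorbed for $\delta_0$ small, and we conclude with \eqref{t1}.
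\end{proof}

\subsection{Solenoidal liftings}

As in \cite{Hil,GVH}, we lift boundary velocities by cutting off their potentials across the gap. We use three fixed smooth functions:
\begin{itemize}
\item $\chi$ equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$;
\item $\xi\in C_c^\infty(\cC)$ equals 1 near $\overline{\cC_1}$;
\item $\Theta_1$ equals $1$ near $\overline{\Sigma^{1,0}}\setminus\cC_1$ and $0$ near $\R^3\setminus(\cO\cup\cC_1)$.
\end{itemize}
For $c_0$ and $\delta_0$ small, the function
\[
\Theta=\xi\,\chi\Big(\frac{y_3-b_n}{H}\Big)+(1-\xi)\Theta_1
\]
equals 1 near the solid and has compact support in $\Omega$. It depends only on $(y,\delta,n)$. Writing $\p$ for derivatives in these variables, we have $|\p^\alpha\Theta|\lesssim\ell^{-|\alpha|}$.

Choose smooth potentials $A_\eta$, linear in $\eta\in\fg$, such that $\curl A_\eta=\eta$, and $A_\eta=0$ on $\p\cO\cap\cC$ when $\eta\in K$. This is possible. Indeed, for $\eta\in K$, any potential restricts to a closed 1-form on the graph of $b$, so on this graph it coincides with the gradient of a smooth function on $\R^3$, which we subtract. In $\Omega$ we then have $|A_\eta|\lesssim\ell|\eta|+|\pi\eta|$. By \eqref{q} we also have $|A_*|\lesssim\ell^{1/2}$.

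Define
\[
E\eta=\curl(\Theta A_\eta)\in\cV,\qquad w=\delta'w_*,\qquad w_*=\curl(\Theta A_*).
\]
In the solid, $E\eta=\eta$ and $w=V$. The Leibniz rule gives
\begin{equation}\label{lift}
|\p^\alpha E\eta|\lesssim\ell^{1-|\alpha|}\langle\eta\rangle,\qquad|\p^\alpha w_*|\lesssim\ell^{-1/2-|\alpha|}.
\end{equation}
In particular, by \eqref{int},
\begin{equation}\label{wnorm}
\|\nabla w\|+\|\ell\nabla^2w\|\lesssim|\delta'|\,\delta^{-3/4}.
\end{equation}

Every $\varphi\in\cV$ is written $\varphi=E\eta+\varphi_0$, where $\eta$ is its rigid part and $\varphi_0\in H^1_0(F)$ is solenoidal. We extend $\varphi_0$ by zero and put
\[
[\varphi]=|\nabla\varphi_0|+\ell^{-1}|\varphi_0|+\langle\eta\rangle .
\]
Thus $|\nabla\varphi|\lesssim[\varphi]$. For $0\le\gamma\le1/16$, let $\mu=(\delta/\ell)^\gamma\le1$. Then, uniformly in $\gamma$,
\begin{equation}\label{hardy}
|\eta|_\delta+\|\mu[\varphi]\|\lesssim\|\mu\nabla\varphi\|_{L^2(F)} .
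\end{equation}
Indeed $\mu\asymp1$ on $\mathcal T$, so Lemma \ref{throat} bounds $|\eta|_\delta$. By \eqref{size} and \eqref{lift}, this bounds $\|\langle\eta\rangle\|$ and $\|\mu\nabla\varphi_0\|$. For the term $\mu\varphi_0/\ell$ we use the vertical Poincar\'e inequality in $F\cap\cC$. In $F\setminus\cC$, where $\mu$ takes its minimal value over $F$, we use the Poincar\'e inequality of $\Omega$.

\subsection{A weighted estimate}

The next proposition says that a force of bounded $L^2$ norm creates only a small velocity gradient near the rims.

\begin{proposition}\label{weighted}
There is $\gamma\in(0,1/16]$ with the following property. Let $u=w+v$ with $v\in\cV$, let $u$ and $p$ be smooth in $\overline F$, and let $f\in L^2(\Omega)$. Assume that
\begin{equation}\label{stat}
\nu\int_\Omega\nabla u:\nabla\varphi=\int_Fp\dv\varphi+\int_\Omega f\cdot\varphi
\end{equation}
for all $\varphi\in H^1_0(\Omega)$ which are rigid in the solid. Then
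\begin{align}
\|\mu[v]\|&\lesssim|\delta'|\delta^{-3/4}+\delta^\gamma\|\ell^{1/2}f\|,\label{w1}\\
\|\ell^{1/2}\nabla u\|_{L^3(\Omega)}&\lesssim\|\nabla v\|+|\delta'|\delta^{-3/4}+\|\ell^{1/2}f\| .\label{w2}
\end{align}
\end{proposition}

\begin{proof}
Write $v=E\zeta+v_0$. For $0\le\gamma\le1/16$ put
\[
Y=\|\mu\nabla v\|_{L^2(F)},\qquad \mathcal R=|\delta'|\delta^{-3/4}+\delta^\gamma\|\ell^{1/2}f\| .
\]
Note that $\|\mu\ell f\|\lesssim\mathcal R$. The constants below do not depend on $\gamma$.

\emph{Step 1: local regularity.} The field $v_0$ vanishes on $\p F$ and solves the Stokes system with pressure $p$ and force $\tilde f=f+\nu\Delta(w+E\zeta)$. At a point of $F$, the sum of the distances to the wall and to the solid is at least $c\ell$, and $\ell$ is Lipschitz in $F$. So we can cover $F$ by balls $B$ of radius $R\asymp\ell$ with the following properties. The doubled balls $2B$ have bounded overlap. Each $2B$ either lies in $F$, or is centered on one of the two surfaces and misses the other. These surfaces are uniformly smooth.

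The interior and boundary estimates for the Stokes system \cite[\S\S IV.4--IV.5]{Galdi} give, after scaling,
\[
R\,\|(\nabla^2v_0,\nabla p)\|_{L^2(B\cap F)}\lesssim\big\||\nabla v_0|+R^{-1}|v_0|+R|\tilde f|\big\|_{L^2(2B\cap F)} .
\]
Here the pressure has been removed from the right-hand side by subtracting its mean and using Ne\v cas' inequality on $2B\cap F$. We multiply by $\mu$, sum the squares, and use \eqref{lift}--\eqref{hardy}:
\begin{equation}\label{H2}
\|\mu\ell\nabla^2u\|_{L^2(F)}+\|\mu\ell\nabla p\|_{L^2(F)}\lesssim Y+\mathcal R .
\end{equation}
Sobolev's inequality gives $R^{1/2}\|\nabla u\|_{L^3(B\cap F)}\lesssim\||\nabla u|+R|\nabla^2u|\|_{L^2(B\cap F)}$. In the solid, $|\nabla u|\lesssim|\zeta|+|\delta'|$. Summing over the balls and using \eqref{H2} with $\gamma=0$ proves \eqref{w2}.

\emph{Step 2: the pressure.} Cut $F$ along the vertical surfaces $F\cap\cC\cap\{d=0\}$, and let $F_i$ be the resulting components. Let $F_i'$ be $F_i$ without the part of $\cC$ where $d\le d_0/2$. The sets $F'_i$ are connected and do not degenerate as $\delta\to0$, so the Poincar\'e--Wirtinger inequality holds there with a uniform constant. Let $p_i$ be the mean of $p$ over $F_i'$. We claim that
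\begin{equation}\label{press}
\|\mu\ell^{1/2}(p-p_i)\|_{L^2(F_i)}\lesssim\|\mu\ell\nabla p\|_{L^2(F_i)} .
\end{equation}
Only the collars $\{0<d<d_0\}$ need attention. There we take as coordinates $d$, the angle, and $(y_3-b_n)/H$. The volume element is $\asymp\ell$, and $|\p_dp|\lesssim|\nabla p|$. The weight $\varpi(d)=\mu^2\ell^2$ is increasing, so $\int_0^x\varpi\le x\varpi(x)$. An integration by parts then gives Hardy's inequality
\[
\int_0^{d_0}\varpi\,\psi^2\dd x\le4\int_0^{d_0}x^2\varpi\,|\p_x\psi|^2\dd x\qquad\text{if }\psi(d_0)=0 .
\]
Apply it to $p-p_i$, cut off between $d_0/2$ and $d_0$. Since $d^2\le\ell$, this proves \eqref{press}.

\emph{Step 3: the weighted energy.} In \eqref{stat} take $\varphi=E\zeta+\mu^2v_0$. In $F$ we have
\[
\nabla\varphi=\mu^2\nabla v+(1-\mu^2)\nabla E\zeta+v_0\otimes\nabla\mu^2,\qquad\dv\varphi=v_0\cdot\nabla\mu^2,
\]
and
\[
|\nabla\mu^2|\lesssim\gamma\mu^2\ell^{-1/2},\qquad
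\frac{1-\mu^2}{\mu}\le2\gamma\Big(\frac\ell\delta\Big)^\gamma\log\frac\ell\delta\lesssim\gamma\Big(\frac\ell\delta\Big)^{1/8}.
\]
In the solid, $\nabla v:\nabla\varphi=|\nabla\zeta|^2\ge0$. By \eqref{size} and \eqref{hardy}, it follows that
\[
\int_\Omega\nabla v:\nabla\varphi\ge(1-C\gamma)Y^2,\qquad\|\nabla\varphi\|\lesssim Y .
\]
Hence $|\int\nabla w:\nabla\varphi|\lesssim\mathcal RY$. Since $|\varphi|\lesssim\mu\ell\,(\mu^{-1}\langle\zeta\rangle+\mu[v])$, we also have $|\int f\cdot\varphi|\lesssim\mathcal RY$.

On the cuts $\mu=1$, so $\int_{F_i}\dv\varphi=\int_{F_i}\dv((\mu^2-1)v_0)=0$. We may therefore replace $p$ by $p-p_i$ in $F_i$. By \eqref{press}, \eqref{H2} and \eqref{hardy},
\[
\Big|\int_Fp\dv\varphi\Big|\lesssim\gamma\sum_i\|\mu\ell^{1/2}(p-p_i)\|_{L^2(F_i)}\,\|\mu v_0/\ell\|\lesssim\gamma(Y+\mathcal R)Y .
\]
Altogether $Y^2\le C\gamma Y^2+C\mathcal RY$. We fix $\gamma>0$ with $C\gamma\le1/2$. Then $Y\lesssim\mathcal R$, and \eqref{w1} follows from \eqref{hardy}.
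\end{proof}

From now on $\mu$ is defined with this value of $\gamma$.

\section{A uniform estimate up to the contact}\label{secevol}

\subsection{Statement}

We consider the strokes $V_a$, $a\in\mathbb B$. We say that a solution is \emph{confined} on $[0,\tau_1]\subset[0,2)$ if on this interval its configuration lies in $\cN$ for $\tau\le1$, and $(\delta,k,n)\in\cP$ for $\tau\ge1$. In this section constants may depend on $\delta_1$ and on the family of strokes, but not on $\eps$, $a$ or $\tau_1$.

\begin{proposition}\label{uniform}
If $\eps$ is small enough, every solution which is confined on $[0,\tau_1]$ satisfies on this interval
\[
\|\nabla u\|\le C,\qquad\|\nabla(u-u^S)\|\le C\sqrt\eps .
\]
\end{proposition}

\subsection{Proof}

The quantity $\|\nabla u^S\|$ is bounded on $\cN$ by compactness. It is bounded in the closing phase by \eqref{mini}, \eqref{wnorm} and \eqref{flat}. Let $M_0-1$ be a common bound. Since $u(0)=0$, a continuity argument shows that it is enough to prove the second estimate on an initial interval where
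\begin{equation}\label{boot}
\|\nabla u\|\le M_0 .
\end{equation}
We first treat the closing phase. We write $u=w+v$ and $v=E\zeta+v_0$, so that $\|\nabla v\|\lesssim1$. We shall repeatedly use the following consequence of \eqref{flat}:
\begin{equation}\label{gain}
\lambda^j\delta^\gamma+\lambda^j\mu\,\ell^{1/4}\le C_j\qquad(j\ge0).
\end{equation}

\paragraph{Step 1: a time derivative which preserves $\cV$.}
Define the smooth field
\[
W=\Theta V+(1-\Theta)\big(\xi\,(n'\cdot\p_nb_n)\,\be_3-(1-\xi)\zeta\big).
\]
It equals $V$ in the solid. The wall $\p\Omega$ moves with velocity $-\zeta$, and in $\cC$ the vector $(n'\cdot\p_nb_n)\be_3$ has the same normal component. So the flow of $W$ transports both $F$ and $\Sigma_\tau$. Put
\[
D=\p_\tau+W\cdot\nabla,\qquad \Gamma=\nabla W-(\dv W)\mathrm{Id}.
\]
Write $(DE)\eta$ and $(D^2E)\eta$ for the derivatives of $E\eta$ with $\eta$ held fixed. For a time-dependent $\varphi=E\eta+\varphi_0\in\cV$, smooth in the closed fluid region, we have
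\[
D\varphi=\mathring\varphi+Q\varphi,\qquad\text{where}\quad
\mathring\varphi=E\eta'+D\varphi_0-\Gamma\varphi_0,\quad Q\varphi=(DE)\eta+\Gamma\varphi_0 .
\]
The field $D\varphi_0-\Gamma\varphi_0$ vanishes on $\p F$, and its divergence is $(D+\dv W)\dv\varphi_0=0$. Hence $\mathring\varphi\in\cV$, with rigid part $\eta'$. We put
\[
z=\|\nabla\mathring v\| .
\]

\paragraph{Step 2: bounds on the coefficients.}
Apply Lemma \ref{throat} to $v$ and to $\mathring v$. Together with \eqref{kin} and $|n|\le c_0\delta$, this gives
\[
|\zeta|\lesssim\delta^{1/4},\qquad|\zeta'|\lesssim\delta^{1/4}z,\qquad|n'|\lesssim\delta^{5/4},\qquad|n''|\lesssim\delta^{5/4}(1+z).
\]
We have $\delta\le\mu\ell$ everywhere. The term of $W$ containing $\zeta$ is supported where $\ell\ge d_0^2$, and there $\delta^{1/4}\lesssim\mu$. Using the bounds on $\Theta$, we deduce
\begin{equation}\label{W}
|\nabla^jW|\lesssim\lambda\mu\ell^{1-j}\quad(j\le2),\qquad|\nabla^jDW|\lesssim(\lambda^2+z)\mu\ell^{1-j}\quad(j\le1).
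\end{equation}
On functions of $(y,\delta,n)$, the operator $D$ acts as $W\cdot\nabla+\delta'\p_\delta+n'\cdot\p_n$. So \eqref{lift}, \eqref{W} and \eqref{int} give
\begin{gather}
\ell^{-1}|(DE)\eta|+|\nabla(DE)\eta|\lesssim\lambda\mu\langle\eta\rangle,\qquad
|(D^2E)\eta|\lesssim(\lambda^2+z)\mu\ell\langle\eta\rangle,\label{DE}\\
\|\nabla Dw\|\lesssim\lambda^2\delta^{1/4}\lesssim1,\qquad\|D^2w\|\lesssim\lambda(\lambda^2+z)\delta^{1/4}\lesssim1+z .\label{Dw}
\end{gather}
For $\varphi\in\cV$ it follows that
\begin{equation}\label{Q}
|\nabla Q\varphi|\lesssim\lambda\mu[\varphi],\qquad\|Q\varphi\|_{L^4}+\|\lambda\mu\varphi\|_{L^4}\lesssim\|\nabla\varphi\| .
\end{equation}
Let us check the second bound. Both functions are dominated by $\lambda\mu(\ell\langle\eta\rangle+|\varphi_0|)$. The first term is at most $\lambda\delta^{1/4}|\eta|_\delta$, by \eqref{size}. By \eqref{gain}, the second is at most $C|\varphi_0|^{3/4}|\varphi_0/\ell|^{1/4}$. We conclude with H\"older's inequality, the embedding $H^1_0\subset L^6$, and \eqref{hardy} for $\gamma=0$.

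Put $G=Qv+Dw$ and $\hat u=u-\zeta-W$. Then
\begin{equation}\label{udot}
Du=\mathring v+G,\qquad\dot u=\mathring v+G+(\hat u\cdot\nabla)u+(u\cdot\nabla)\zeta,
\end{equation}
and
\[
DG=Q\mathring v+(D^2E)\zeta+(D\Gamma+\Gamma^2)v_0+D^2w .
\]
From \eqref{boot}--\eqref{Q} we obtain
\begin{equation}\label{G}
\|W\|_{L^\infty}+\|G\|+\|\hat u\|_{L^6}\lesssim1,\qquad\|DW\|_{L^\infty}+\|DG\|\lesssim1+z,
\end{equation}
and therefore
\begin{equation}\label{L32}
\|\dot u\|_{L^{3/2}}\lesssim1+\|\mathring v\|\lesssim1+z,\qquad\|\mathring v-\p_\tau u\|\lesssim1 .
\end{equation}

\paragraph{Step 3: use of the weighted estimate.}
Apply Proposition \ref{weighted} with $f=-\eps\rho\dot u$. By \eqref{udot} and \eqref{w2},
\[
\|\ell^{1/2}f\|\lesssim\eps\big(1+z+\|\hat u\|_{L^6}\|\ell^{1/2}\nabla u\|_{L^3}\big)\lesssim\eps\big(1+z+\|\ell^{1/2}f\|\big).
\]
For small $\eps$ this gives $\|\ell^{1/2}f\|\lesssim\eps(1+z)$. Now multiply \eqref{w1} by $\lambda$. By \eqref{gain}, the factor $\delta^\gamma$ compensates for it, and $\lambda\|\mu[v]\|\lesssim1+\eps z$. With \eqref{wnorm}, \eqref{Dw} and \eqref{Q}, we get
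\begin{equation}\label{key}
\lambda\|\mu\nabla u\|+\|\nabla G\|\lesssim1+\eps z .
\end{equation}
In particular $Du\in H^1_0(\Omega)$ satisfies $\|\nabla Du\|\lesssim1+z$, and $\|D\hat u\|_{L^4}\lesssim1+z$.

\paragraph{Step 4: the differentiated equation.}
Write \eqref{weak} with $\varphi=\mathring v$ and differentiate in $\tau$. We use the transport formula along $W$, together with $D\rho=0$ and $D\nabla u=\nabla Du-\nabla u\nabla W$. The terms containing $\mathring\varphi$ cancel by \eqref{weak}, since $\mathring\varphi\in\cV$. There remains
\begin{multline*}
\eps\int\rho\,D\dot u\cdot\varphi+\nu\int\nabla Du:\nabla\varphi
=-\eps\int\rho\,\dot u\cdot\big(Q\varphi+(\dv W)\varphi\big)\\
-\nu\int\nabla u:\nabla Q\varphi+O\Big(\int|\nabla W|\,|\nabla u|\,|\nabla\varphi|\Big).
\end{multline*}
By \eqref{L32} and \eqref{Q}, the first term on the right is $O(\eps(1+z)z)$. The other two are $O(\lambda\|\mu\nabla u\|z)$, hence $O((1+\eps z)z)$ by \eqref{key}. On the left, \eqref{key} gives
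\[
\int\nabla Du:\nabla\varphi\ge z^2-C(1+\eps z)z .
\]
Finally,
\[
D\dot u=D\mathring v+DG+(D\hat u\cdot\nabla)u+(\hat u\cdot\nabla)Du-\nabla u\,\nabla W\,\hat u+(Du\cdot\nabla)\zeta+(u\cdot\nabla)\zeta' .
\]
For the first term, the transport formula and \eqref{Q} give
\[
\int\rho\,D\mathring v\cdot\mathring v=\frac12\frac{\mathrm d}{\mathrm d\tau}\int\rho|\mathring v|^2+O(z^2).
\]
The term containing $\nabla W$ contributes at most $C\|\nabla u\|\,\|\hat u\|_{L^4}\|\lambda\mu\varphi\|_{L^4}\lesssim z$. Each of the other terms contributes $O((1+z)z)$, by H\"older's inequality, \eqref{G} and the end of Step 3. Thus
\[
\frac\eps2\frac{\mathrm d}{\mathrm d\tau}\int\rho|\mathring v|^2+\nu z^2\le Cz+C\eps z^2 .
\]
For small $\eps$ we conclude that
\begin{equation}\label{final}
\eps\frac{\mathrm d}{\mathrm d\tau}\int\rho|\mathring v|^2\le C .
\end{equation}

\paragraph{Step 5: the approach phase and the conclusion.}
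For $\tau\le1$, take any cut-off $\Theta$ which equals 1 near the solid, has compact support in $\Omega$, and depends smoothly on $\bc\in\cN$. Put
\[
w=\curl(\Theta A),\qquad E\eta=\curl(\Theta A_\eta),\qquad W=\Theta V-(1-\Theta)\zeta,
\]
where $V=\curl A$. Step 1 is unchanged. We have $|\zeta|\lesssim1$ and $|\zeta'|\lesssim z$ by Poincar\'e's inequality. Since $\cN$ is compact, \eqref{W}--\eqref{key} then hold with $\ell$, $\mu$, $\lambda$, $\delta$ replaced by $1$. Here \eqref{key} follows directly from \eqref{boot}. Step 4 applies as it stands and gives \eqref{final} on $[0,1]$.

At $\tau=0$ we have $\mathring v=0$. At $\tau=1$ the two definitions of $\mathring v$ differ by $O(1)$ in $L^2$, by \eqref{L32}. Integrating \eqref{final} over the two phases gives $\eps\|\mathring v\|^2\le C$. By \eqref{compare} and \eqref{L32},
\[
\|\nabla(u-u^S)\|\lesssim\eps(1+\|\mathring v\|)\lesssim\sqrt\eps .
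\]
This proves Proposition \ref{uniform}.\qed

\section{Proof of the main result}\label{secproof}

\subsection{The drift of the solid}

In the closing phase, \eqref{mini} gives $\|\nabla v\|\le\|\nabla w\|+\|\nabla(u-u^S)\|$. We combine this with Lemma \ref{throat}, \eqref{kin} and \eqref{wnorm}. As long as $(\delta,k,n)\in\cP$,
\begin{equation}\label{drift}
\delta^{-5/4}|n'|+\delta^{-1/4}|k'|\le C_0\big(\delta^{-3/4}|\delta'|+\|\nabla(u-u^S)\|\big).
\end{equation}
The constant $C_0$ comes from Sections \ref{secP} and \ref{secgap}, so it does not depend on $\delta_1$. We now fix $\delta_1\le\delta_0$ such that
\[
C_0\sqrt{\delta_1}\le c_0/16 .
\]
We then fix the strokes $V_a$, and finally take $\eps$ small.

During the approach phase, Proposition \ref{uniform} gives $|\zeta-\zeta^S(\bc)|\le C\sqrt\eps$ as long as $\bc\in\cN$. Since $\zeta^S$ is smooth, Gr\"onwall's lemma gives $\dist(g,\bar g_a)\le C\sqrt\eps$. So $\bc$ stays in $\cN$, and by Proposition \ref{local} the solution exists on $[0,1]$. Uniformly for $a\in\mathbb B$,
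\begin{equation}\label{time1}
|k(1)|+|n(1)-a|\le C\sqrt\eps .
\end{equation}

As long as the solution remains confined, \eqref{drift} gives
\begin{equation}\label{kbound}
|k(1)|+\int_1^\tau|k'|\le2C_0\sqrt{\delta_1}+C\sqrt\eps<c_0/2 .
\end{equation}
Hence confinement can be lost only through $|n|=c_0\delta$. Let $\tau_a\in(1,2)$ be the first time at which this equality holds, and put $\tau_a=2$ if there is no such time. By Propositions \ref{local} and \ref{uniform}, the solution exists and is confined on $[0,\tau_a)$. Since $\delta$ is nonincreasing, \eqref{drift} also gives
\begin{equation}\label{tail}
\int_\tau^{\tau_a}|n'|\le C_0\delta(\tau)^{3/2}+C\sqrt\eps\,\delta(\tau)^{5/4}\le\frac{c_0}8\,\delta(\tau),\qquad1\le\tau<\tau_a .
\end{equation}

\subsection{Choice of the parameter}

Let $\chi_0:[0,\infty)\to[0,1]$ be continuous, equal to 1 on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Put
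\[
N_a(\tau)=\max_{[1,\tau]}\frac{|n|}{c_0\delta},\qquad
\mathcal G(a)=n(1)+\int_1^{\tau_a}\chi_0(N_a(\tau))\,n'(\tau)\dd\tau .
\]
The map $\mathcal G:\mathbb B\to K'$ is continuous, by Proposition \ref{local}. Indeed, suppose first that $\tau_a<2$, and choose $\tilde\tau<\tau_a$ with $3/4<N_a(\tilde\tau)<1$. These inequalities persist for nearby parameters, so for all of them the integral may be stopped at $\tilde\tau$. Suppose next that $\tau_a=2$, and let $1<\tilde\tau<2$. Then $N_a(\tilde\tau)<1$, and this persists for nearby parameters. The integral over $[1,\tilde\tau]$ is continuous at $a$. By \eqref{tail} the rest is at most $c_0\delta(\tilde\tau)/8$, which tends to $0$ as $\tilde\tau\to2$.

By \eqref{time1} and \eqref{tail}, $|\mathcal G(a)-a|\le c_0\delta_1/4$ for small $\eps$. So $a\mapsto a-\mathcal G(a)$ maps $\mathbb B$ into itself. Brouwer's theorem gives $a\in\mathbb B$ with $\mathcal G(a)=0$. We fix this value of $a$.

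We have $N_a(1)<1/2$. Suppose that $N_a$ reaches $1/2$ at a first time $\tau<\tau_a$. Then $\mathcal G(a)=0$ reads
\[
n(\tau)=-\int_\tau^{\tau_a}\chi_0(N_a)\,n' .
\]
By \eqref{tail}, $|n(\tau)|\le c_0\delta(\tau)/8$, whereas $|n(\tau)|=c_0\delta(\tau)/2$. This is a contradiction. Hence $N_a<1/2$ throughout, $\tau_a=2$, and the solution is confined on the whole interval $[0,2)$.

\subsection{Conclusion}

Let $X^*$ be given by \eqref{Xstar} for the stroke $V_a$. The strokes are smooth in $(y,\tau,a)$, supported in $\cC$, and zero for $\tau$ near $0$ and for $\tau\ge2$. Since $a$ lies in the compact set $\mathbb B$, this proves (i).

The physical velocity is $\eps$ times the rescaled one, up to a rigid change of frame. By Proposition \ref{uniform}, its extension to $\cO$ is $O(\eps)$ in $H^1_0(\cO)$. This also bounds the momenta $Mh'$ and $I\omega$, and $I$ is uniformly invertible. With Proposition \ref{local}, this proves (ii).

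Finally, $\dist(\cS(t),\p\cO)\asymp\delta(\eps t)$ in the closing phase, and this tends to $0$ as $t\to T=2/\eps$. We have $n\to0$, and $k$ has a limit $k(2)$ by \eqref{kbound}. Thus $\cS(T)=e^{k(2)}\Sigma^{1,0}$. By Section \ref{secP}, the contact set is the image under $e^{k(2)}$ of the $m$ curves above the circles $\p B_j$. It lies in $\cC\subset B(x_0,r_0)$. This proves (iii), and Theorem \ref{main}.\qed

\section{The two-dimensional case}\label{sec2d}

\begin{theorem}\label{main2}
Theorem \ref{main} holds for the two-dimensional version of \eqref{s1}--\eqref{s4}. The contact set then consists of at most six points.
\end{theorem}

\begin{proof}
Now $y'$ is a real variable, the discs $B_j$ are intervals, each circle is a pair of points, and the potentials are stream functions. We have $\dim\fg=3$, hence $m\le3$. The proof above applies with the following observations.

For $\eta\in K$ the stream function is constant along the wall, and we take this constant to be zero. The integrals \eqref{int} and the measure of $\mathcal T$ are unchanged, since the angular variable played no role in them. In Lemma \ref{throat} we use that a planar rigid field vanishing at two points is zero. In the local Sobolev inequality leading to \eqref{w2}, the factor $R^{1/2}$ may be replaced by the larger factor $R^{1/3}$, so \eqref{w2} remains true. The other Sobolev inequalities that we used also hold in the plane. In Appendix B the manifold of parameters has dimension $7$ instead of $13$.
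\end{proof}

\section{Appendix A: Proof of Proposition \ref{local}}

Let $\mathcal Q$ be a contractible open set of contact-free configurations, for instance a thin neighborhood of a compact arc of a trajectory. Fix $\bc_0\in\mathcal Q$. Choose diffeomorphisms $\Phi_{\bc}:\overline{F_{\bc_0}}\to\overline{F_{\bc}}$, and cut-offs $\Theta_{\bc}$ as in Step 5 of Section \ref{secevol}, all smooth in $\bc\in\mathcal Q$. Put $E_{\bc}\eta=\curl(\Theta_{\bc}A_\eta)$ and
\[
T_{\bc}(E_{\bc_0}\eta+\varphi_0)=E_{\bc}\eta+\Big(\frac{\nabla\Phi_{\bc}\,\varphi_0}{\det\nabla\Phi_{\bc}}\Big)\circ\Phi_{\bc}^{-1}.
\]
The Piola transform used here preserves solenoidal fields and homogeneous boundary conditions. So $T_{\bc}$ is an isomorphism from $\cV_{\bc_0}$ onto $\cV_{\bc}$. It is also an isomorphism between the closures $\mathcal H$ of these spaces in $L^2$, and between the subspaces $\mathcal D=\{v\in\cV:v_{|F}\in H^2(F)\}$. When the integrals in \eqref{weak} are pulled back by $\Phi_{\bc}$, their coefficients are smooth in $\bc$. For $\eps=0$, this and the Lax--Milgram theorem show that $\zeta^S$ is smooth.

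The form $(\nu/\eps)\int\nabla v:\nabla\varphi$ on $\cV_{\bc}$ defines a positive self-adjoint operator $\mathcal A_{\bc}$ in $\mathcal H_{\bc}$, for the scalar product with weight $\rho$. Its domain is $\mathcal D_{\bc}$, by $H^2$ regularity for the Stokes system (see \cite{Tak}). In particular it has maximal $L^2$ regularity, with initial data in $\cV_{\bc}$. Writing $u=\curl(\Theta_{\bc}A)+T_{\bc}\tilde v$, the system becomes
\[
\tilde v'+\mathcal A(\bc)\tilde v=\mathcal B(\bc,\tilde v),\qquad\bc'=(1,0,g\zeta),
\]
where $\zeta$ is the rigid part of $\tilde v$. Here $\mathcal A(\bc)=T_{\bc}^{-1}\mathcal A_{\bc}T_{\bc}$ is smooth with values in $\mathcal L(\mathcal D,\mathcal H)$. The map $\mathcal B$ is a polynomial of degree two in $\tilde v$, with coefficients smooth in $\bc$. Its affine part is bounded from $\cV$ to $\mathcal H$. Its quadratic part comes from a bilinear map whose norm in $\mathcal H$ is at most $C\|v_1\|_{\cV}\|v_2\|_{\cV}^{1/2}\|v_2\|_{\mathcal D}^{1/2}$.

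Freeze $\mathcal A$ at a configuration close to the initial one, and move all other terms to the right-hand side. On a time interval of length $\bar\tau\le1$, the term $\mathcal B$ gains a factor $\bar\tau^{1/4}$ in $L^2(\mathcal H)$, and $\mathcal A(\bc)$ varies by $O(\bar\tau)$. For small $\bar\tau$ we obtain a contraction on a ball of $H^1(\mathcal H)\cap L^2(\mathcal D)\cap C(\cV)$. The length $\bar\tau$ is uniform for initial data bounded in $\cV$ and initial configurations in a compact set. This gives existence, uniqueness and the continuation criterion.

The contraction is smooth in the unknown and in the initial values of $(\bc,\tilde v)$. So its fixed point is smooth in these initial values. We cover a compact arc of the trajectory by finitely many such intervals, using a single set $\mathcal Q$. This gives the semicontinuity of $\tau_{\max}$ and the smooth dependence on $a$.

For the regularity in time we use the parameter trick of Angenent \cite{Ang}. Replace $V(\cdot,\tau)$ by $V(\cdot,\tau+\theta)$, with $\theta$ small. Since the system is at rest near $\tau=0$, this translates the solution in time. The solution is smooth in $\theta$, so $\tilde v$ is smooth in time with values in $\mathcal D$. Regularity for the stationary Stokes system then gives smoothness in space, by induction.\qed

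\section{Appendix B: Proof of Lemma \ref{generic}}

Let $\Psi$ be a small open neighborhood of $0$ in the separable Fr\'echet space of smooth functions with mean zero and support in $\overline{B_0}$. For $\psi\in\Psi$ we replace $H_0$ by $H_0+\psi$. Let $\mathbf p=(s,\delta,g,\eta)$, with $s>0$, $\delta>0$ and $|\eta|=1$. This parameter runs over a manifold of dimension $13$. On the open set of contact-free pairs $(\psi,\mathbf p)$, put $v=U_\eta-\eta$ and
\[
\mathcal Z(\psi,\mathbf p)=\Big(y'\mapsto\p_3v\big(y',b(y')+H^{s,\delta}(y')\big)\Big)\in C(\overline{B_0};\R^3).
\]
By a change of variables as in Appendix A and elliptic regularity, $\mathcal Z$ is a smooth function of its arguments.

The solenoidal field $v$ vanishes on the boundary of the solid. So on this boundary $\nabla v=\p_{\bn}v\otimes\bn$, the vector $\p_{\bn}v$ is tangent, and $\sigma(U_\eta,P_\eta)\bn=\nu\p_{\bn}v-P_\eta\bn$. By \eqref{recip}, a pair is not steerable if and only if $\mathcal Z=0$ for some $\eta$. We must therefore find $\psi$ such that $\mathcal Z(\psi,\cdot)$ has no zero.

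Let $(\psi_0,\mathbf p_0)$ be a zero of $\mathcal Z$. Then $v$ and $\nabla v$ vanish on the patch. We claim that $\p_3^2v$ does not vanish identically there. Otherwise $\nabla^2v=0$ and $\nabla P_\eta=\nu\Delta v=0$ on the patch, and we may assume that $P_\eta=0$ there. Extending $(v,P_\eta)$ by zero across the patch gives a Stokes flow which vanishes on an open set. By analyticity, $v=0$ in the connected set $F$. Then $\eta=0$ on $\p\Omega$, which contradicts $|\eta|=1$.

Now differentiate with respect to $\psi$, in a direction $\tilde\psi$. The derivative of $v$ is a Stokes flow with boundary value $-s\tilde\psi\,\p_3v=0$ on the patch, and $0$ on the rest of $\p F$. So this derivative is zero, and
\[
\p_\psi\mathcal Z(\psi_0,\mathbf p_0)\tilde\psi=s\,\tilde\psi\,\p_3^2v .
\]
By the claim, this linear map has infinite rank. Choose directions $\psi_1,\dots,\psi_{14}$ and a continuous linear map $\Lambda:C(\overline{B_0};\R^3)\to\R^{14}$ such that the vectors $\Lambda\,\p_\psi\mathcal Z\,\psi_i$ are independent at $(\psi_0,\mathbf p_0)$. They remain independent on an open neighborhood $\Psi_0\times\mathcal U$ of this point. Let $\mathcal U_0\subset\mathcal U$ be a compact neighborhood of $\mathbf p_0$.

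The set $\mathcal E$ of those $\psi\in\Psi_0$ for which $\mathcal Z(\psi,\cdot)$ has a zero in $\mathcal U_0$ is closed in $\Psi_0$. It has empty interior. Indeed, for $\psi\in\Psi_0$ and $x\in\R^{14}$ small, the equation $\Lambda\mathcal Z(\psi+\sum x_i\psi_i,\mathbf p)=0$ defines a manifold of dimension 13 in the variables $(x,\mathbf p)$. Its projection on $\R^{14}$ has measure zero.

Countably many sets $\Psi_0\times\mathcal U_0$ cover the zeros of $\mathcal Z$. By Baire's theorem, the complement of the union of the corresponding sets $\mathcal E$ is dense in $\Psi$. Any $\psi$ in this complement has the required property.\qed

\end{document}
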